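\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ecr}{E_{\mathrm{cr}}}
\newcommand{\reach}{\rightsquigarrow}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}

\title[Scaling windows for random triangle-free graphs]{A short proof of the scaling windows for the chromatic number of random triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mizgerd, Perkins, and Wang showed that the chromatic number of a random triangle-free graph passes from $3$ to $4$ in a window of $\Theta(n^{4/3}(\log n)^{-1/3})$ edges, and from $4$ to $5$ in a window of $\Theta(n^{3/2}(\log n)^{-1/2})$ edges. We give short proofs of both results, in the uniform and the binomial model, starting from the same structure theorem of Jenssen, Perkins, and Potukuchi.

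The largest saving is in the underlying bipartite $2$-SAT problem. We locate its window using Harris's inequality and one subcritical branching process, with no enumeration of connected graphs and no moment estimates for their components.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Erd\H{o}s and R\'enyi~\cite{ER}, a basic question about a random graph has been how its properties change with the edge density. When a property has a sharp threshold, one next asks for its \emph{scaling window}, the range of densities in which its probability is close to neither $0$ nor $1$.

This paper concerns the chromatic number of a random triangle-free graph $\G$ on $n$ vertices. In the \emph{binomial model}, $\G$ is $G(n,p)$ conditioned on the event $\cT$ that there is no triangle. In the \emph{uniform model}, $\G$ is a uniform element of the set $\cT(n,m)$ of triangle-free graphs with $m$ edges, and we put $p:=4m/n^2$. We write `whp' for `with probability tending to $1$'.

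Erd\H{o}s, Kleitman, and Rothschild~\cite{EKR} proved that almost all triangle-free graphs are bipartite. Osthus, Pr\"omel, and Taraz~\cite{OPT} showed that bipartiteness persists down to a sharp threshold at $np^2\sim3\log n$. By a theorem of {\L}uczak~\cite{Luczak}, $\G$ is close to bipartite as long as $np^2\to\infty$. Jenssen, Perkins, and Potukuchi~\cite{JPP} determined the law of the \emph{defect edges}, those inside the parts of the maximum cut $(A,B)$. They deduced that, as the density decreases, $3$-colorability is lost at $np^2\sim2\log n$ and $4$-colorability at $np^2\sim\log n$.

Mizgerd, Perkins, and Wang~\cite{MPW} found the scaling windows of these two transitions. Our purpose is to give a simpler proof of their results. Let $\psi\sim\log n$ be the solution greater than $1$ of $\psi e^{-\psi}=2/n$, and let $p_c:=\sqrt{2\psi/n}$.

\begin{theorem}[{\cite[Theorems 1.3 and 1.5]{MPW}}]\label{thm:34}
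Let $p=p_c+\omega n^{-2/3}(\log n)^{-1/3}$ with $|\omega|\ll n^{1/6}(\log n)^{5/6}$. In both models $\chi(\G)\in\{3,4\}$ whp, and the following hold.
\begin{itemize}
\item If $\omega\to+\infty$, then $\chi(\G)=3$ whp.
\item If $\omega$ is bounded, then both values have probability bounded away from $0$ and $1$.
\item If $\omega\to-\infty$, then $\chi(\G)=4$ whp.
\end{itemize}
\end{theorem}

In the uniform model the hypothesis reads $m=n^{3/2}\sqrt{\psi/8}+\frac\omega4n^{4/3}(\log n)^{-1/3}$, so the window has width $\Theta(n^{4/3}(\log n)^{-1/3})$.

\begin{theorem}[{\cite[Theorems 1.4 and 1.6]{MPW}}]\label{thm:45}
Fix $c\in(0,1)$ and let $np^2=\log n+\log\log n-2\log(2c)+o(1)$. In both models $\chi(\G)\in\{4,5\}$ whp, and
\begin{equation}\label{eq:limit}
\Pr[\chi(\G)=4]\to\exp\Big\{-\sum_{j\ge5\text{ odd}}\frac{c^j}{j}\Big\}=\Big(\frac{1-c}{1+c}\Big)^{1/2}e^{c+c^3/3}.
\end{equation}
\end{theorem}

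\begin{remark}
The last factor is printed as $e^{-c-c^3/3}$ in~\cite{MPW}. This is a sign slip in summing the series, which equals $\frac12\log\frac{1+c}{1-c}-c-c^3/3$.
\end{remark}

Like~\cite{MPW}, we start from the description of the law of $\G$ in~\cite{JPP}, stated below as Theorem~\ref{thm:JPP}. All other cited inputs are classical. We use no result of~\cite{MPW} and no earlier theorem on random $2$-SAT.

\subsection{\texorpdfstring{$3$- to $4$-colorability}{3- to 4-colorability}}
In the first window the defect edges form a matching. Suppose we can pick one end of each defect edge so that the chosen vertices are independent. Coloring them green, the rest of $A$ red, and the rest of $B$ blue gives a $3$-coloring. Finding such a choice is a $2$-SAT problem, and we take this encoding from~\cite{MPW}.

For the converse, that a $3$-coloring yields a solution, we look only at the colors of the ends of defect edges. There are so few such colorings that one union bound suffices, in place of an expansion lemma and a case analysis.

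\subsection{\texorpdfstring{$4$- to $5$-colorability}{4- to 5-colorability}}
In the second window, whp $\G$ is $4$-colorable exactly when the defect edges contain no odd cycle. Here we give a condensed version of the argument of~\cite{MPW}: an odd cycle forces one vertex to take a color from the other side, and $5$-cycles spread this error to too many vertices.

\subsection{Bipartite \texorpdfstring{$2$}{2}-SAT}
Let $X$ and $Y$ be disjoint sets of $2N$ \emph{literals}, each divided into $N$ pairs $\{v,\bar v\}$ called \emph{variables}. A \emph{formula} is a set $F$ of edges between $X$ and $Y$, the edge $uv$ standing for the clause `not both $u$ and $v$'. A \emph{solution} is a set that contains one literal of each variable and spans no edge. A formula with a solution is \emph{satisfiable}.

Let $F(N,\lambda)$ be chosen, with probability proportional to $\lambda^{|F|}$, from the formulas in which no literal is adjacent to both literals of a variable. This is the law that arises from a triangle-free graph. For fixed $\kappa\in\mathbb R$ put
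\[ N_\kappa:=\Big\lfloor\frac{1+\kappa\lambda^{1/3}}{2\lambda}\Big\rfloor. \]
Let $\theta^-(\kappa)$ and $\theta^+(\kappa)$ be the lower and upper limits, as $\lambda\to0$, of the probability that $F(N_\kappa,\lambda)$ is satisfiable.

\begin{theorem}\label{thm:SAT}
The following hold.
\begin{itemize}
\item[(a)] $\theta^-(\kappa)>0$ for every $\kappa$, and $\theta^-(\kappa)\to1$ as $\kappa\to-\infty$.
\item[(b)] $\theta^+(\kappa)<1$ for every $\kappa$, and $\theta^+(\kappa)\to0$ as $\kappa\to+\infty$.
\end{itemize}
\end{theorem}

The window of ordinary random $2$-SAT was found by Bollob\'as, Borgs, Chayes, Kim, and Wilson~\cite{BBCKW}, using moments of the `spine' and structures called hourglasses. Kim~\cite{Kim} sharpened their estimates by Poisson cloning. Coppersmith, Gamarnik, Hajiaghayi, and Sorkin~\cite{CGHS} recovered several of them more simply, though not the decay above the window. Snow~\cite{Snow} recently used a shortened hourglass argument for adaptable $2$-colorings. The longest part of~\cite{MPW} carries the method of~\cite{BBCKW} over to the bipartite setting, which requires estimates for the number of connected bipartite graphs of given excess.

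We vary the number of variables rather than the clause density. For (a), deleting $O(N^{2/3})$ variables makes the formula subcritical. Each deleted variable is contradictory with probability $O(N^{-2/3})$, and Harris's inequality lets us multiply the probabilities that they are not. For (b), a branching process and a symmetry argument give many literals that each imply many others. Three further variables then produce a contradiction.

The method of~\cite{MPW} also gives rates in $\kappa$ for formulas with independent clauses, and an asymptotic identity between $\Pr[\chi(\G)=3]$ and the probability that such a formula is satisfiable. Theorems~\ref{thm:34} and~\ref{thm:45} need neither, and we do not reprove them.

\subsection{Outline of paper}
Section~\ref{sec:prelim} collects the inputs. Section~\ref{sec:reduction} deduces Theorem~\ref{thm:34} from Theorem~\ref{thm:SAT}, and Section~\ref{sec:45} proves Theorem~\ref{thm:45}. Section~\ref{sec:uniform} proves the comparison that lets us treat the two models together. Sections~\ref{sec:SAT}--\ref{sec:upper} prove Theorem~\ref{thm:SAT}.

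\section{Preliminaries}\label{sec:prelim}

\subsection{Probabilistic tools}
\emph{Harris's inequality}~\cite{Harris} says that, under a product measure, decreasing events are positively correlated, while an increasing and a decreasing event are negatively correlated. The \emph{local limit theorem} says that a binomial variable $Z$ with variance $\sigma^2\to\infty$ satisfies
\begin{equation}\label{eq:LLT}
\sigma\sqrt{2\pi}\,\Pr[Z=j]=e^{-(j-\E Z)^2/(2\sigma^2)}+o(1)\qquad\text{uniformly in }j\in\mathbb Z.
\end{equation}
The \emph{Otter--Dwass formula}~\cite{Dwass} says that the size $\tau$ of a Galton--Watson tree with offspring law $\Bin(M,r)$ satisfies
\begin{equation}\label{eq:Dwass}
\Pr[\tau=t]=\tfrac1t\,\Pr[\Bin(tM,r)=t-1].
\end{equation}

\subsection{Hard-core model}
Let $S$ and $T$ be triangle-free graphs on disjoint sets $A$ and $B$. Call a set $J\subset A\times B$ of crossing edges \emph{admissible} if $S\cup T\cup J$ is triangle-free. The \emph{hard-core measure} $\Pr_\lambda$ picks an admissible set $\Ecr$ with probability proportional to $\lambda^{|\Ecr|}$.

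A \emph{block} is the set of pairs between one component of $S$ and one component of $T$. The two crossing edges of a triangle lie in the same block, so distinct blocks are independent under $\Pr_\lambda$. In particular, the crossing edges between $N$ isolated edges of $S$ and $N$ isolated edges of $T$ form a copy of $F(N,\lambda)$. For an admissible subset $J$ of a block $D$,
\begin{equation}\label{eq:block}
\lambda^{|J|}(1+\lambda)^{-|D|}\le\Pr_\lambda[J\subset\Ecr]\le\lambda^{|J|}.
\end{equation}
The lower bound holds because the subsets of $D$ have total weight $(1+\lambda)^{|D|}$. The upper bound holds because deleting $J$ preserves admissibility.

\subsection{Triangle-free graphs}
The next statement combines Theorems 1.7, 1.11, 2.1 and 2.4 of~\cite{JPP}, which approximate the law of $\G$ by the measures called $\mu_{m,1},\mu_{m,2},\mu_{\lambda,1},\mu_{\lambda,2}$ there, with the coupling in Proposition 10.11 of that paper. We record the parameters only to the accuracy we need.

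\begin{theorem}[\cite{JPP}]\label{thm:JPP}
Let $np^2\sim\alpha\log n$ with $\alpha\in\{1,2\}$, and let $q:=pe^{-np^2/2}$. Up to $o(1)$ in total variation, $\G=S\cup T\cup\Ecr$ is generated as follows.
\begin{enumerate}
\item Choose a random partition $(A,B)$ with $|A|,|B|=n/2+O((n\log n)^{1/4})$.
\item Given the partition, choose independent triangle-free graphs $S$ on $A$ and $T$ on $B$. If $\alpha=2$, then $S$ can be coupled to equal $G(A,q_0)$ whp, where $q_0=(1+O(n^{-1/3}))q$. If $\alpha=1$, it can be coupled so that whp $G(A,q_-\mid\cT)\subset S\subset G(A,q_+\mid\cT)$, where $q_\pm\sim q$. The same holds for $T$.
\item In the binomial model, draw $\Ecr$ from $\Pr_{p/(1-p)}$. In the uniform model, let $\Ecr$ be a uniform admissible set of size $m-e(S)-e(T)$.
\end{enumerate}
\end{theorem}

From now on $\G$ is generated in this way. Let $A_0$ and $B_0$ be the sets of isolated vertices of $S$ and $T$. Given $(A,B,S,T)$, a \emph{defect event} is an event determined by the crossing edges outside $A_0\times B_0$.

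\begin{proposition}\label{prop:compare}
Condition on $(A,B,S,T)$. Suppose that all components of $S$ and $T$ have $O(\log n)$ vertices, that $e(S)+e(T)=O(n)$, and that $|A_0|,|B_0|=\Omega(n)$. In both models there is $\lambda=(1+O(n^{-1/3}))p$ such that $\Pr[\cE]=O(\Pr_\lambda[\cE])$ for all defect events $\cE$. If $e(S)+e(T)=o(n)$, then also $\Pr[\cE]=\Pr_\lambda[\cE]+o(1)$.
\end{proposition}

In the binomial model we simply take $\lambda=p/(1-p)$. The uniform model is treated in Section~\ref{sec:uniform}.

\section{Reduction to \texorpdfstring{$2$}{2}-SAT}\label{sec:reduction}

In this section $p$ is as in Theorem~\ref{thm:34}, so $p\sim p_c$ and $q=n^{-3/2+o(1)}$. Put $x=np^2/2$. Then $x\sim\psi$ and $x-\psi=\frac n2(p+p_c)(p-p_c)=(2^{1/3}+o(1))\omega p^{1/3}$. Hence
\begin{equation}\label{eq:param}
\frac{pqn^2}{4}=\frac n2xe^{-x}=\frac x\psi e^{\psi-x}=\exp\{-(2^{1/3}+o(1))\omega p^{1/3}\}.
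\end{equation}

\subsection{Structural results}

\begin{lemma}\label{lem:defects}
Whp all components of $S$ and $T$ have at most three vertices, and in each graph the number of edges and the number of isolated edges are both $(1+O(n^{-1/5}))qn^2/8$. If $\omega$ is bounded below, then whp $S$ and $T$ are matchings.
\end{lemma}

\begin{proof}
In $G(A,q_0)$ the expected number of four-vertex trees is $O(n^4q^3)=o(1)$. The expected number of two-edge paths is $O(n^3q^2)=n^{o(1)}$. The number of edges is binomial with mean $(1+O(n^{-1/3}))qn^2/8=n^{1/2+o(1)}$. The inequalities of Markov and Chebyshev give the first assertion. If $\omega$ is bounded below, then \eqref{eq:param} gives $n^3q^2=O(1/(np^2))=o(1)$, which proves the second.
\end{proof}

Condition on such $(A,B,S,T)$ and take $\lambda$ from Proposition~\ref{prop:compare}. Note that $|A_0|,|B_0|\sim n/2$ and $\lambda^2n\to\infty$.

\begin{lemma}\label{lem:twocolors}
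Let $X$ be the vertex set of $N\sim1/(2\lambda)$ given isolated edges of $S$. Whp no proper $3$-coloring of $\G[X\cup B_0]$ uses all three colors on $X$. The same holds with the sides exchanged.
\end{lemma}

\begin{proof}
This is a defect event, so we may work under $\Pr_\lambda$. Fix a proper coloring of $S[X]$ that uses all three colors. Some pair of colors, say $\{1,2\}$, appears on at least $N/3$ edges. So we can choose $\lfloor N/6\rfloor$ vertices of color $1$, as many of color $2$, and one of color $3$, all on different edges.

The pairs joining these vertices to $B_0$ lie in different blocks. By \eqref{eq:block}, each $b\in B_0$ independently has neighbors of all three colors with probability at least
\[ \tfrac\lambda2\big(1-(1-\tfrac\lambda2)^{\lfloor N/6\rfloor}\big)^2=\Omega(\lambda). \]
Thus the coloring extends to $B_0$ with probability $e^{-\Omega(\lambda n)}$. There are at most $6^N=e^{O(1/\lambda)}$ colorings, and $\lambda n\gg1/\lambda$.
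\end{proof}

\subsection{Parameter comparison}

\begin{proof}[Proof of Theorem~\ref{thm:34}]
Since $S$ and $T$ are forests, $\chi(\G)\le4$. Take two isolated edges $u\bar u$ and $v\bar v$ of $S$. With $\Pr_\lambda$-probability at least $1-2(1-\lambda^2/2)^{|B_0|}=1-o(1)$, the vertex $u$ shares a neighbor in $B_0$ with $v$ and shares one with $\bar v$. This defect event gives a closed walk of length five, so $\chi(\G)\ge3$ whp.

Let $L$ be the number of isolated edges on either side. Since $n^{-1/5}=o(\lambda^{1/3})$, Lemma~\ref{lem:defects} and \eqref{eq:param} give
\[ 2\lambda L=\exp\{-(2^{1/3}+o(1))\omega\lambda^{1/3}+o(\lambda^{1/3})\}. \]
Fix $\kappa$. Satisfiability of a formula whose variables are isolated defect edges is a defect event, so its probability may be computed under $\Pr_\lambda$ with error $o(1)$.

Suppose that $-2^{1/3}\omega\le\kappa-1$. Then $S$ and $T$ are matchings with at most $N_\kappa$ edges each, and the formula they define is distributed under $\Pr_\lambda$ as a subformula of $F(N_\kappa,\lambda)$. If it has a solution, color the solution green, the rest of $A$ red, and the rest of $B$ blue. Hence
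\begin{equation}\label{eq:lower}
\Pr[\chi(\G)\le3]\ge\theta^-(\kappa)-o(1).
\end{equation}

Suppose instead that $-2^{1/3}\omega\ge\kappa+1$. Then we can choose $N_\kappa$ isolated edges on each side, with vertex sets $X$ and $Y$. By Lemma~\ref{lem:twocolors}, whp every proper $3$-coloring of $\G$ uses two colors on $X$ and two on $Y$. These two pairs share a color. That color appears once on each chosen edge, so its class in $X\cup Y$ is a solution. Hence
\begin{equation}\label{eq:upper}
\Pr[\chi(\G)\le3]\le\theta^+(\kappa)+o(1).
\end{equation}

If $\omega\to+\infty$, then \eqref{eq:lower} holds for every $\kappa$. If $\omega\to-\infty$, then \eqref{eq:upper} holds for every $\kappa$. If $\omega$ is bounded, then each holds for some $\kappa$. In all three cases Theorem~\ref{thm:SAT} finishes the proof.
\end{proof}

\section{From \texorpdfstring{$4$}{4} to \texorpdfstring{$5$}{5} colors}\label{sec:45}

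In this section $p$ is as in Theorem~\ref{thm:45}, so $q\sim2c/n$. A \emph{path} will mean a component of $S$ or $T$ that is a path on four vertices.

\begin{lemma}\label{lem:subcritical}
There is $\beta=\beta(c)>0$ such that whp each of $S$ and $T$ has the following properties. Every component has $O(\log n)$ vertices and at most one cycle. At most $\log n$ vertices lie on cycles. There are at least $\beta n$ isolated vertices and at least $\beta n$ paths.

Moreover, the probability that $S$ and $T$ are both bipartite tends to the limit in \eqref{eq:limit}.
\end{lemma}

\begin{proof}
The graphs $G(A,q_\pm)$ have mean degree $c+o(1)<1$, and we use the classical description of such graphs~\cite{ER,Bollobas}. Whp they have the listed properties and $(c/4+o(1))n$ edges. Their numbers of $j$-cycles, $j\ge3$, converge jointly to independent Poisson variables with means $c^j/(2j)$, and the expectations are at most $(|A|q_\pm)^j/(2j)$.

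In particular $\cT$ has probability bounded away from $0$, so the whp statements survive conditioning on $\cT$. The two conditioned graphs in Theorem~\ref{thm:JPP} therefore differ in $o(n)$ edges whp, and $S$ inherits the listed properties, with a smaller $\beta$. Each conditioned graph is bipartite with probability $\exp\{-\sum_{j\ge5\text{ odd}}c^j/(2j)\}+o(1)$, and by monotonicity so is $S$. The same applies to $T$, independently.
\end{proof}

Condition on such $(A,B,S,T)$ and take $\lambda$ from Proposition~\ref{prop:compare}. Every exceptional event estimated below is a defect event, so it suffices to show that it has probability $o(1)$ under $\Pr_\lambda$.

\begin{proposition}\label{prop:odd}
Whp $\chi(\G)\ge4$. If $S$ or $T$ contains an odd cycle, then whp $\chi(\G)\ge5$.
\end{proposition}

\begin{proof}
Let $t=\lceil n^{2/3}\rceil$. Any $t$ path vertices meet at least $t/4$ paths. So the probability that some two sets of $t$ path vertices on opposite sides have no edge between them is at most $n^{2t}(1-\lambda/2)^{t^2/16}=o(1)$. Assume that there are no such sets.

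Given a proper coloring with at most four colors, call a color \emph{common} on a side if at least $t$ path vertices there receive it. A color covers at most half of each path, so each side has at least two common colors. By our assumption, no color is common on both sides. Hence $\chi(\G)\ge4$, and each side has exactly two common colors.

Call a vertex \emph{miscolored} if its color is not common on its own side, and hence is common on the other. Each side has fewer than $2t$ miscolored path vertices. Every odd cycle of $S$ or $T$ contains a miscolored vertex. Say that a vertex \emph{closes} a path on the other side if it is adjacent to both ends. A path closed by a miscolored vertex contains a miscolored vertex, since otherwise a $5$-cycle would have only two colors.

Consider the following game, played from a vertex $v$ on a cycle of $S$ or $T$. Start with $U_0=\{v\}$. While $s:=|U_j|=2^j$ is less than $2t$, list the paths that avoid $U_0\cup\dots\cup U_j$ and are closed by a vertex of $U_j$. If there are fewer than $2s$, the game is \emph{stuck}. Otherwise take the first $2s$ in a fixed order, and let a player form $U_{j+1}$ by choosing one vertex from each. If $v$ is miscolored in some $4$-coloring, the player can always choose miscolored vertices, and then the game must get stuck. So it suffices to show that whp no play gets stuck.

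The choices leading to $U_j$ are encoded by one of at most $4^{2s}$ words. Fix the word. Then $U_0,\dots,U_j$ are found by examining blocks of components that meet $U_0\cup\dots\cup U_{j-1}$, and the blocks examined next are new. The vertices of $U_j$ lie in different components. By \eqref{eq:block}, each of at least $\beta n/2$ available paths is therefore closed independently with probability at least $1-(1-\lambda^2/2)^s\ge s\lambda^2/4$.

Since $\lambda^2n\sim\log n$, the Chernoff bound shows that the game gets stuck at this step with probability at most $n^{-\gamma s}$, for some $\gamma=\gamma(c)>0$. Summing over $v$, $s$, and the words gives at most $2\log n\sum_{s\ge1}(16n^{-\gamma})^s=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:45}]
Pick one vertex from each cycle of $S$ and $T$. These vertices lie in different components, and they span a crossing edge with probability $O(\lambda\log^2n)=o(1)$. Give them one color, and give two further colors to each of the two remaining forests. Thus $\chi(\G)\le5$ whp. If $S$ and $T$ are bipartite, then $\chi(\G)\le4$. Now apply Proposition~\ref{prop:odd} and Lemma~\ref{lem:subcritical}.
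\end{proof}

\section{Passing to \texorpdfstring{$\cT(n,m)$}{T(n,m)}}\label{sec:uniform}

We remove the conditioning on the number of edges in the standard way, by a local limit theorem. The binomial case suffices, because the pairs in $A_0\times B_0$ are unconstrained.

\begin{proof}[Proof of Proposition~\ref{prop:compare} in the uniform model]
Let $k=m-e(S)-e(T)$, so that $k=(1+o(n^{-1/3}))p|A||B|$. For $\lambda\sim p$, \eqref{eq:block} gives $\E_\lambda|\Ecr|=(1+O(\lambda\log^2n))\lambda|A||B|$. By continuity there is $\lambda=(1+O(n^{-1/3}))p$ with $\E_\lambda|\Ecr|=k$. The law of $\Ecr$ is $\Pr_\lambda$ conditioned on $|\Ecr|=k$.

Write $|\Ecr|=Z+R$, where $Z$ counts the edges in $A_0\times B_0$. Under $\Pr_\lambda$, the variable $Z$ is binomial with variance $\sigma^2=\Theta(\lambda n^2)$, and it is independent of all other crossing edges. Summing over the blocks $D$ outside $A_0\times B_0$,
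\[ \Var R\le\sum_D(\lambda|D|+\lambda^2|D|^2)=O\big(\lambda n(e(S)+e(T))\big)=O(\sigma^2). \]
For a defect event $\cE$, \eqref{eq:LLT} gives
\[ \sigma\sqrt{2\pi}\,\Pr_\lambda[\cE,\ Z+R=k]=\E_\lambda\Big[\mathbf 1_{\cE}\big(e^{-(R-\E_\lambda R)^2/(2\sigma^2)}+o(1)\big)\Big]. \]
The right side is at most $(1+o(1))\Pr_\lambda[\cE]$. When $\cE$ is the sure event, it is at least $e^{-\Var R/(2\sigma^2)}-o(1)$ by Jensen's inequality. Dividing,
\[ \Pr[\cE]\le(1+o(1))\,e^{\Var R/(2\sigma^2)}\,\Pr_\lambda[\cE], \]
which is the first assertion. If $e(S)+e(T)=o(n)$, then $\Var R=o(\sigma^2)$. Applying the inequality to $\cE$ and to its complement then gives the second.
\end{proof}

\section{Bipartite random \texorpdfstring{$2$}{2}-SAT}\label{sec:SAT}

It remains to prove Theorem~\ref{thm:SAT}. From here on, asymptotic notation refers to $\lambda\to0$ with $\kappa$ fixed.

Each edge $uv$ of a formula gives two \emph{arcs}, $u\to\bar v$ and $v\to\bar u$. Write $u\reach w$ if a directed walk leads from $u$ to $w$. In that case $\bar w\reach\bar u$, and every solution containing $u$ contains $w$. A variable is \emph{contradictory} if $v\reach\bar v\reach v$. A formula is unsatisfiable if and only if it has a contradictory variable~\cite{APT}. Every variable met by a closed walk through $v$ and $\bar v$ is contradictory, since for $w$ on the walk we have $w\reach\bar v\reach\bar w\reach\bar v\reach w$.

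A \emph{chain} of length $\ell$ is a walk $v_0\to\dots\to v_\ell$ on distinct variables. Its edges are $v_0\bar v_1,\dots,v_{\ell-1}\bar v_\ell$. A \emph{lollipop} of length $\ell$ is such a chain together with an edge $v_\ell v_i$, where $i<\ell$. These $\ell+1$ edges are distinct, and none of them contains $\bar v_0$. If $v\reach\bar v$, then $v$ starts a lollipop: follow a shortest walk from $v$ to $\bar v$ until a variable first repeats.

\section{Lower bounds}\label{sec:lower}

The formula $F(N,\lambda)$ is obtained by including each edge independently with probability $\rho=\lambda/(1+\lambda)$ and conditioning on a decreasing event. By Harris's inequality, the conditioning can only make satisfiability more likely. So in this section we take $F$ to have independent edges. Put $\mu=2N\rho$. For $N=N_\kappa$ we have $\mu=1+(\kappa+o(1))\lambda^{1/3}$.

The first lemma is the bicycle count of Chv\'atal and Reed~\cite{CR}, which was used up to the edge of the window in~\cite{CGHS}.

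\begin{lemma}\label{lem:bicycle}
If $\mu<1$, then $F$ is unsatisfiable with probability at most $8\rho/(1-\mu)^3$.
\end{lemma}

\begin{proof}
If $F$ is unsatisfiable, some strongly connected component $\Gamma$ contains both literals of a variable, and hence contains the chain of a lollipop. Choose a longest such chain $v_0\to\dots\to v_\ell$, and an arc $w\to v_0$ with $w\in\Gamma$. By maximality, $w$ belongs to the variable of one of $v_1,\dots,v_\ell$. The edge $w\bar v_0$ is not an edge of the lollipop. The expected number of lollipops with such an extra edge is at most
\[ \sum_{\ell\ge1}4N\mu^\ell\cdot\ell\rho\cdot2\ell\rho\le4\rho\sum_{\ell\ge1}\ell^2\mu^\ell\le\frac{8\rho}{(1-\mu)^3}.\qedhere \]
\end{proof}

The next lemma replaces the second moment of the spine in~\cite{BBCKW,MPW}. We cut implications off at depth about $N^{1/3}$, in the spirit of the treatment of critical percolation by Nachmias and Peres~\cite{NP}.

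\begin{lemma}\label{lem:contradictory}
For $N=N_\kappa$, a given variable is contradictory with probability $O(\lambda^{2/3})$.
\end{lemma}

\begin{proof}
Let $h=\lceil\lambda^{-1/3}\rceil$, so that $h^2\rho=O(1/h)$ and $\mu^\ell=\Theta(1)$ for $\ell\le h$. A \emph{witness} for $v$ is the edge set of a chain of length $h$ from $v$, or of a lollipop of length less than $h$ from $v$. If $v\reach\bar v$, then $F$ contains a witness for $v$.

\emph{One witness.} The expected number of lollipops from $v$ of length less than $h$ is at most $\sum_{\ell<h}\mu^\ell\ell\rho=O(1/h)$. For chains we use the usual survival recursion. Let $a_\ell$ be the probability that a given literal starts a chain of length $\ell$. For each $w$ opposite $v$, the event that some chain of length $\ell+1$ begins with $v\to w$ is increasing and has probability at most $\rho a_\ell$. By Harris's inequality,
\[ a_{\ell+1}\le1-(1-\rho a_\ell)^{2N}\le\mu a_\ell-\tfrac15(\mu a_\ell)^2. \]
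The last step uses three terms of inclusion--exclusion, and is valid once $N\ge5$ and $\mu\le3/2$. Hence $1/a_{\ell+1}\ge1/(\mu a_\ell)+1/5$, and so $1/a_h\ge\frac15\sum_{\ell<h}\mu^{-\ell}=\Omega(h)$. Thus $F$ contains a witness for $v$ with probability $O(1/h)$.

\emph{Two witnesses.} Order the possible witnesses for $v$, and condition on $Q$ being the first one contained in $F$. The edges outside $Q$ are then conditioned only on a decreasing event.

Suppose that $F$ also contains a witness for $\bar v$. Either it is disjoint from $Q$, or we can follow it from $\bar v$ and stop just before its first edge in $Q$. No edge of $Q$ contains $\bar v$. So in the second case $F\setminus Q$ contains a chain, of length between $1$ and $h$, from $\bar v$ to one of the at most $2h$ endpoints of edges of $Q$. Both alternatives are increasing events of $F\setminus Q$. By Harris's inequality, their total conditional probability is at most
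\[ O(1/h)+\sum_{\ell=1}^h\mu^{\ell-1}\cdot2h\rho=O(1/h). \]
Summing over $Q$, the probability that $v$ and $\bar v$ both have witnesses is $O(h^{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SAT}(a)]
For $\kappa<0$, Lemma~\ref{lem:bicycle} gives $\theta^-(\kappa)\ge1-8/|\kappa|^3$. It remains to show that $\theta^-(\kappa)>0$ for $\kappa>-3$.

Let $F_0$ be the subformula on the first $N_{-3}$ variables of each side. By Lemma~\ref{lem:bicycle}, it is satisfiable with probability at least $1/2$ for small $\lambda$. There are $O(\lambda^{-2/3})$ other variables. If none of them is contradictory in $F$, then every closed walk through a literal and its negation lies in $F_0$. If in addition $F_0$ is satisfiable, then so is $F$. All these events are decreasing, so Harris's inequality and Lemma~\ref{lem:contradictory} give
\[ \Pr[F\text{ is satisfiable}]\ge\tfrac12\big(1-O(\lambda^{2/3})\big)^{O(\lambda^{-2/3})}=\Omega(1).\qedhere \]
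\end{proof}

\section{Upper bounds}\label{sec:upper}

We return to $F(N,\lambda)$ itself. Its blocks, one for each pair of opposite variables, are independent. Its law is invariant under permuting the variables of a side and under exchanging the literals of a variable. By \eqref{eq:block}, each edge is present with the same probability $r=\lambda+O(\lambda^2)$. So a literal has exactly one arc into a given opposite variable with probability $2r$, and otherwise has none.

Fix $\delta\in(0,1)$ and set
\[ h=\delta\lambda^{-1/3},\qquad k=\lceil\lambda^{-2/3}\rceil,\qquad M=\Big\lfloor\frac{1-1/h}{2r}\Big\rfloor. \]
Call a literal $v$ of $F(M+k,\lambda)$ \emph{heavy} if $v\reach w$ for at least $h^2$ literals $w$, counting $v$ itself. Let $H$ be the set of heavy literals. It takes the place of the hourglasses of~\cite{BBCKW}. The ideas of exploring with a reserve of variables and of finishing by sprinkling come from that paper.

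\begin{lemma}\label{lem:heavy}
There is an absolute constant $C$ such that $\Pr[|H|<h^2]\le C\delta+o(1)$.
\end{lemma}

\begin{proof}
Let $\tau$ be the size of a Galton--Watson tree with offspring law $\Bin(M,2r)$. The offspring mean lies between $1-1/h-2r$ and $1-1/h$, so $\E\tau\le h$. For $h^2\le t\le2h^2$, the law $\Bin(tM,2r)$ has variance $(1+o(1))t$ and mean within $2\sqrt t$ of $t-1$. By \eqref{eq:LLT} and \eqref{eq:Dwass}, $\Pr[\tau=t]$ is at least an absolute constant times $t^{-3/2}$ in this range. Hence $\Pr[\tau\ge h^2]\ge\gamma/h$ for an absolute constant $\gamma>0$ and all small $\lambda$.

Fix $a=\lceil\lambda^{-1/3}\rceil$ literals of $X$ on distinct variables as roots, and grow a forest from them. At each step, take an unprocessed literal $u$ of the forest and $M$ opposite variables that the forest does not meet. Reveal the blocks between these variables and that of $u$, and add the out-neighbors of $u$ found there as its children. Such a step is possible as long as the forest has at most $k$ literals.

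No block is revealed twice. So we can couple the forest with $a$ independent copies of the tree above, and it reproduces them whenever their total size is at most $k$. Therefore
\[ \Pr[\text{no root is heavy}]\le\frac{ah}{k}+\Big(1-\frac\gamma h\Big)^a\le\delta+\frac\delta\gamma+o(1). \]
On the other hand, the event $\{v\in H,\ |H|<h^2\}$ has the same probability for all $v\in X$, and these probabilities sum to at most $h^2$. Since $|X|\sim1/\lambda$,
\[ \Pr[\text{some root is heavy and }|H|<h^2]\le\frac{ah^2}{|X|}=\delta^2+o(1). \]
Adding the two bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SAT}(b)]
Take $\delta$ so small that $C\delta<1$ and $K:=\kappa+1/\delta-2>0$. In $F(N_\kappa,\lambda)$, call the first $M+k$ variables of each side \emph{old}. Reveal the formula $F_0$ on them, and suppose that its set $H$ of heavy literals has size at least $h^2$. Each side has $\frac K2\lambda^{-2/3}+O(1)$ further variables. From these form three disjoint \emph{batches}, each with $\lfloor K\lambda^{-2/3}/7\rfloor$ variables per side.

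Let $W$ be a set of at least $h^2$ old literals. Say that a batch \emph{splits} $W$ if it has a variable $\{y,\bar y\}$ such that $y$ has a neighbor $w\in W$ and $\bar y$ has a neighbor $w'\in W$. In that case no solution contains both $w$ and $w'$.

To estimate the chance of this, let $\ell=\lfloor h^2/8\rfloor$ and choose $2\ell$ literals of $W$ on distinct variables of one side. For each batch variable on the other side, independently, $y$ has a neighbor among the first $\ell$ and $\bar y$ has one among the last $\ell$ with probability
\[ \big(1-(1-r)^\ell\big)^2\sim\delta^4\lambda^{2/3}/64. \]
So a batch that has not yet been revealed splits $W$ with probability at least $1-e^{-K\delta^4/448}-o(1)$.

Now reveal the batches in turn. If the first splits $\{\bar v:v\in H\}$, we obtain heavy literals $u$ and $v$ such that every solution contains one of them. If the second splits the set of literals reachable from $u$ in $F_0$, then no solution contains $u$. If the third splits the corresponding set for $v$, then no solution contains $v$. When all three succeed there is no solution, so Lemma~\ref{lem:heavy} gives
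\[ 1-\theta^+(\kappa)\ge(1-C\delta)\big(1-e^{-K\delta^4/448}\big)^3>0. \]
Letting $\kappa\to\infty$ with $\delta$ fixed, and then $\delta\to0$, shows that $\theta^+(\kappa)\to0$.
\end{proof}

\end{document}
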